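\documentclass[12pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\gr}[1]{i\partial #1\wedge\bar\partial #1}
\newcommand{\Pt}{(\widetilde P)}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A converse of the Donnelly--Fefferman estimate]{A converse of the Donnelly--Fefferman estimate and the local nature of property $\Pt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
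A function with self-bounded gradient whose complex Hessian dominates a Hermitian metric yields an $L^2$-estimate for $\dbar$ with one constant for all plurisubharmonic weights. Our main result is the converse: on a Stein manifold of dimension $n$, every such estimate comes from such a function, at the cost of a factor $n$ in the constant. The function is obtained from a sequence of complex Monge--Amp\`ere equations, whose energies are controlled by a Poincar\'e inequality on complex curves. We apply this to McNeal's property $\Pt$. For bounded pseudoconvex domains with Lipschitz boundary, $\Pt$ is shown to be local, stable under countable unions, and equivalent to a compactness estimate that is uniform in the weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the construction of plurisubharmonic functions out of $L^2$-estimates for $\dbar$. The results reverse the theorem of Donnelly and Fefferman \cite{DF}, in the form given to it in \cite{BC,McN}, and McNeal's compactness theorem for the $\dbar$-Neumann problem \cite{McN}.

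We begin with the conditions to be compared. The norms of forms are recalled in \S\ref{ss:L2}. A \emph{curve} is a one-dimensional complex submanifold, and for a real function $\chi\in C_c^\infty(C)$ on a curve $C$ we write
$$E_C(\chi)=\int_C\gr{\chi}.$$

\begin{defn}\label{def:main}
Let $X$ be a connected Stein manifold of dimension $n$, let $\omega$ be a smooth Hermitian metric on $X$, and let $c>0$.
\begin{itemize}
\item[(1)] The \emph{uniform $L^2$-estimate condition} holds with constant $c$ if, for every smooth plurisubharmonic function $\varphi$ on $X$ and every $\dbar$-closed $(n,1)$-form $f$ with $\int_X|f|^2_\omega e^{-\varphi}<\infty$, the equation $\dbar v=f$ has a solution with
$$c\int_X|v|^2e^{-\varphi}\le\int_X|f|^2_\omega e^{-\varphi}.$$
\item[(2)] The \emph{curve condition} holds with constant $c$ if
$$c\int_C\chi^2\omega\le E_C(\chi)$$
for every curve $C$ that is closed in $X$ and every real $\chi\in C^\infty_c(C)$.
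\item[(3)] The \emph{self-bounded gradient condition} holds with constant $c$ if there is a plurisubharmonic function $u<0$ on $X$, $u\not\equiv-\infty$, such that
\begin{equation}\label{eq:u}
\ddb u\ge c\,|u|\,\omega
\end{equation}
in the sense of currents.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:sbg}
A function $\psi$ has \emph{self-bounded gradient} if $\gr{\psi}\le\ddb\psi$, that is, if $-e^{-\psi}$ is plurisubharmonic. For smooth $u=-e^{-\psi}$, inequality \eqref{eq:u} reads
\begin{equation}\label{eq:psi}
\ddb\psi\ge\gr{\psi}+c\,\omega .
\end{equation}
If $\psi$ has self-bounded gradient and $\ddb\psi\ge4c\,\omega$, then $\psi/2$ satisfies \eqref{eq:psi}. As in \cite{MV}, we do not ask that $\psi$ be smooth. It can be made smooth on any relatively compact set, with an arbitrarily small loss in $c$ (Lemma \ref{lem:reg}).
\end{rem}

Condition (3) is the standard sufficient condition for (1); see \cite{DF,BC,McN} and the survey \cite{MV}. Herbig and McNeal \cite{HM} used it to obtain closed range of $\dbar$ on unbounded domains. Our main result says that it is also necessary.

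\begin{thm}\label{thm:main}
Let $X$ be a connected Stein manifold of dimension $n$ with a smooth Hermitian metric $\omega$. If the uniform $L^2$-estimate condition holds with constant $c$, then the self-bounded gradient condition holds with constant $c/n$. Conversely, the self-bounded gradient condition with constant $c$ implies the uniform $L^2$-estimate condition with constant $c$.
\end{thm}

The metric need not be K\"ahler or complete, and its curvature is unrestricted. The second statement is the known direction. The first is proved by letting the weights concentrate along a curve, which gives the curve condition, and then applying the following result.

\begin{thm}\label{thm:curve}
Let $(X,\omega)$ be as above. If the curve condition holds with constant $c$, then the self-bounded gradient condition holds with constant $c/n$.
\end{thm}

For $n=1$, Theorem \ref{thm:curve} is the classical existence of positive supersolutions below the bottom of the spectrum (see \cite{FS80}). For planar domains, closed range of $\dbar$ was characterized in potential-theoretic terms by Gallagher, Lebl and Ramachandran \cite{GLR}. For $n\ge2$, \eqref{eq:u} is a nonlinear condition on the least eigenvalue of the Hessian, and we know of no earlier converse. The converses of H\"ormander's theorem in \cite{Ber,DNWZ} are of a different kind, since they determine the sign of the curvature of a given metric, whereas here a function has to be produced. We use the device of concentrating weights from those papers in \S\ref{ss:conc}.

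In the Appendix we show that for $n=2$ the constant $c/n$ in Theorem \ref{thm:curve} cannot be replaced by $c$.

\begin{problem}
What is the best factor in Theorems \ref{thm:main} and \ref{thm:curve}? Is it bounded independently of $n$?
\end{problem}

In the second half of the paper we turn to compactness in the $\dbar$-Neumann problem. Let $\beta=\ddb|z|^2$ on $\C^n$, and let $K_\delta$ be the open $\delta$-neighborhood of a set $K$.

\begin{defn}
\begin{itemize}
\item[(1)] (\cite{McN,FuS}) A compact set $K\subset\C^n$ has \emph{property $\Pt$} if for every $M>0$ there is a $C^2$ function $\psi$ on a neighborhood of $K$ with self-bounded gradient and $\ddb\psi\ge M\beta$.
\item[(2)] For an open set $U\subset\C^n$, we denote by $\mu(U)$ the infimum of $E_C(\chi)/\int_C\chi^2\beta$ over all curves $C\subset U$ and all nonzero real $\chi\in C_c^\infty(C)$.
\end{itemize}
\end{defn}

If self-boundedness of the gradient is replaced by $0\le\psi\le1$, one obtains Catlin's property $(P)$ \cite{Cat}. Property $(P)$ implies $\Pt$, and $\Pt$ for the boundary of a smooth bounded pseudoconvex domain implies compactness of the $\dbar$-Neumann operator \cite{McN}. Much of the usefulness of $(P)$ is due to Sibony \cite{Sib}, who characterized it by Jensen measures and proved that it is local and stable under countable unions; see also \cite[Chapter 4]{Str}.

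The two properties agree for planar sets \cite{FuS}, but a recent example \cite{NoP} shows that $\Pt$ is strictly weaker in general. To our knowledge it has been open whether Sibony's theorems hold for $\Pt$, and even whether $\Pt$ is local. The difficulty is that local functions with self-bounded gradient obey no bound in terms of $M$, so that they cannot be patched by a partition of unity. We answer both questions for Lipschitz pseudoconvex boundaries and for Stein compacta.

\begin{thm}\label{thm:union}
Let $K\subset\C^n$ be the boundary of a bounded pseudoconvex domain with Lipschitz boundary, or a compact set with a basis of Stein neighborhoods. If $K$ is a countable union of compact sets with property $\Pt$, then $K$ has property $\Pt$. In particular, $K$ has property $\Pt$ if each of its points has a compact neighborhood in $K$ with property $\Pt$.
\end{thm}

Wang, Yuan and Zhang \cite{WYZ} showed that compactness of the $\dbar$-Neumann operator does not imply $\Pt$. The next theorem identifies the form of compactness to which $\Pt$ corresponds.

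\begin{thm}\label{thm:Pt}
For a bounded pseudoconvex domain $\Omega\subset\C^n$ with Lipschitz boundary, the following are equivalent.
\begin{itemize}
\item[(1)] $b\Omega$ has property $\Pt$.
\item[(2)] $\mu(\Omega\cap(b\Omega)_\delta)\to\infty$ as $\delta\to0$.
\item[(3)] For every $\epsilon>0$ there are a compact set $L\subset\Omega$ and $A>0$ with the following property. For every smooth plurisubharmonic $\varphi$ on $\Omega$ and every $\dbar$-closed $(n,1)$-form $f\in L^2(\Omega,e^{-\varphi})$, the equation $\dbar v=f$ has a solution with
$$\int_\Omega|v|^2e^{-\varphi}\le\epsilon\int_\Omega|f|_\beta^2e^{-\varphi}+A\int_L|f|_\beta^2e^{-\varphi}.$$
\item[(4)] For every $M>0$ there is a smooth function $\psi$ with self-bounded gradient on a neighborhood of $\overline\Omega$ such that $\ddb\psi\ge M\beta$ near $b\Omega$.
\end{itemize}
\end{thm}

For the single weight $\varphi=0$, the estimate in (3) expresses compactness of the canonical solution operator. Thus $\Pt$ is the same as compactness that is uniform over plurisubharmonic weights.

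Our method uses pseudoconvexity, and it treats only $(n,1)$-forms. We leave two questions open.

\begin{problem}
Does Theorem \ref{thm:union} hold for every compact set in $\C^n$?
\end{problem}

\begin{problem}
Are there analogues of Theorems \ref{thm:main} and \ref{thm:Pt} for $(n,q)$-forms with $1<q<n$?
\end{problem}

\section{Preliminaries}

Throughout, $(X,\omega)$ is as in Definition \ref{def:main}.

\subsection{Two basic inequalities}\label{ss:L2}

For an $(n,0)$-form $\sigma$, we denote by $|\sigma|^2$ the measure $i^{n^2}\sigma\wedge\bar\sigma$. For $f=\alpha\wedge\sigma$ with $\alpha$ of type $(0,1)$, and for a positive $(1,1)$-form $\Theta$, we put $|f|^2_\Theta=|\alpha|^2_\Theta|\sigma|^2$. Here $|\alpha|_\Theta^2$ is the least $H$ with $i\bar\alpha\wedge\alpha\le H\Theta$.

\begin{lem}[H\"ormander, Demailly; see {\cite[Chapter VIII, \S6]{Dem}}]\label{lem:Hor}
Let $D$ be a Stein manifold, let $\Theta$ be a continuous positive $(1,1)$-form, and let $\phi$ be a smooth function with $\ddb\phi\ge\Theta$. If $f$ is a $\dbar$-closed $(n,1)$-form with $\int_D|f|^2_\Theta e^{-\phi}<\infty$, then $\dbar v=f$ has a solution with $\int_D|v|^2e^{-\phi}\le\int_D|f|^2_\Theta e^{-\phi}$.
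\end{lem}

\begin{lem}\label{lem:Barta}
Let $\eta$ be a $(1,0)$-form of class $C^1$ near a curve $C$. Then for real $\chi\in C_c^\infty(C)$,
$$\int_C\chi^2\big(\re(i\partial\bar\eta)-i\eta\wedge\bar\eta\big)\le E_C(\chi).$$
In particular, $\int_C\chi^2\,\ddb\psi\le4E_C(\chi)$ if $\psi\in C^2$ has self-bounded gradient.
\end{lem}

\begin{proof}
By Stokes' theorem, $\int_C\chi^2\,i\partial\bar\eta=-2\int_C\chi\, i\partial\chi\wedge\bar\eta$. Insert this in
$$\int_Ci(\partial\chi+\chi\eta)\wedge\overline{(\partial\chi+\chi\eta)}\ge0 .$$
For the last assertion take $\eta=\partial\psi/2$.
\end{proof}

\subsection{Approximation of plurisubharmonic functions}

On a Euclidean space, $\kappa$ denotes a smooth radial function of integral one which is positive on the open unit ball and zero outside it. Its rescaling to the ball of radius $s$ is denoted by $\kappa_s$.

\begin{lem}\label{lem:reg}
Let $u$ be as in Definition \ref{def:main}(3), let $D\Subset X$, and let $0<c'<c$. Then near $\overline D$ the function $u$ is a decreasing limit of smooth negative functions $u_s$ with $\ddb u_s\ge c'|u_s|\,\omega$.
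\end{lem}

\begin{proof}
Embed $X$ in some $\C^N$, and let $r$ be a holomorphic retraction of a neighborhood of $X$ onto $X$. We may assume that $r$ is a submersion. Then $\tilde u=u\circ r$ satisfies $\ddb\tilde u\ge c|\tilde u|\,r^*\omega$. The coefficients of $r^*\omega$ are locally Lipschitz and $\tilde u<0$. Hence, near $\overline D$ and for small $s$,
$$\ddb(\tilde u*\kappa_s)\ge c\,|\tilde u*\kappa_s|\,(r^*\omega-As\,\ddb|z|^2)$$
with $A$ independent of $s$. Let $u_s$ be the restriction of $\tilde u*\kappa_s$ to $X$.
\end{proof}

The next lemma is essentially due to Bremermann \cite{Bre}.

\begin{lem}\label{lem:Brem}
Let $D\subset X$ be a Stein Runge domain, let $K\subset D$ be compact, and let $u$ be a continuous plurisubharmonic function on $D$. Then $u$ is a uniform limit on $K$ of functions $\frac1m\log\sum_{j=0}^N|F_j|^2$, where $m>0$, $N\ge n$, and $F_0,\dots,F_N\in\mathcal O(X)$ have no common zero.
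\end{lem}

\begin{proof}
Fix $z_0\in K$ and $\epsilon>0$, and let $L=\{(z,t)\in K\times\C:|t|e^{u(z)}\le1\}$. The point $p=(z_0,e^{\epsilon-u(z_0)})$ is outside the plurisubharmonic hull of $L$ in the Stein manifold $D\times\C$, hence outside its holomorphic hull. So there is a holomorphic function $G=\sum_{j\ge0}a_j(z)t^j$ with $|G|\le1$ on $L$ and $|G(p)|>\sum_{j\ge0}e^{-j\epsilon}$. Cauchy's inequalities give $|a_j|\le e^{ju}$ on $K$. The lower bound at $p$ then forces $|a_j(z_0)|>e^{j(u(z_0)-2\epsilon)}$ for some $j\ge1$.

By compactness, after raising to suitable powers, we find finitely many $b_k\in\mathcal O(D)$ and $l\ge1$ with
$$u-2\epsilon\le\frac1l\max_k\log|b_k|\le u\quad\text{on }K.$$
For large $q$, the function $\frac1{2lq}\log\sum_k|b_k^q|^2$ is within $3\epsilon$ of $u$ on $K$. Approximate the $b_k^q$ on $K$ by elements of $\mathcal O(X)$, and add to the list $n$ small nonzero constants.
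\end{proof}

We also use the usual compactness of plurisubharmonic functions in the following form. Let $\nu$ be a smooth probability measure with compact support in $X$. Let $u_j$ be negative plurisubharmonic functions on domains increasing to $X$, with $\int u_j\,d\nu=-1$. Then a subsequence converges in $L^1_{\rm loc}$ to a plurisubharmonic function $u\le0$ with $\int u\,d\nu=-1$, and $u<0$ by the maximum principle. Inequality \eqref{eq:u} is linear in $u$, so it passes to such limits.

\subsection{The Dirichlet problem and mixed energies}\label{ss:MA}

Let $\rho$ be a smooth strictly plurisubharmonic exhaustion of $X$ for which $0$ is a regular value, and let $D$ be a component of $\{\rho<0\}$. Then $D$ is a smoothly bounded Stein Runge domain in $X$.

\begin{lem}\label{lem:GL}
For every smooth real $(1,1)$-form $\gamma$ on $\overline D$, there is $u\in C^\infty(\overline D)$ with
$$\gamma+\ddb u>0,\qquad(\gamma+\ddb u)^n=\omega^n,\qquad u|_{bD}=0 .$$
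\end{lem}

\begin{proof}
For $n=1$ the equation is linear. For $n\ge2$, Guan and Li \cite[Theorem 1.1]{GL} proved that this problem has a smooth solution on a compact Hermitian manifold with smooth boundary, provided that there is $\underline u\in C^4(\overline D)$ with
$$\gamma+\ddb\underline u>0,\qquad(\gamma+\ddb\underline u)^n\ge\omega^n,\qquad\underline u|_{bD}=0 .$$
In their theorem $\gamma$ need not be closed or positive. A large multiple of $\rho$ serves as $\underline u$.
\end{proof}

The following is a special case of the energy inequalities of Cegrell and Persson \cite{CP}.

\begin{lem}\label{lem:energy}
Let $u\in C^\infty(\overline D)$ be strictly plurisubharmonic and zero on $bD$. Put
$$e_0=\int_D|\rho|(\ddb\rho)^n,\qquad e_j=\int_D|u|\,(\ddb u)^{j-1}\wedge(\ddb\rho)^{n+1-j}\quad(1\le j\le n+1).$$
Then $e_1/e_0\le e_{n+1}/e_n$.
\end{lem}

\begin{proof}
All the $e_j$ are positive. For $1\le j\le n$ let $T=(\ddb u)^{j-1}\wedge(\ddb\rho)^{n-j}$. On smooth real functions vanishing on $bD$, the bilinear form
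$$\langle a,b\rangle=-\int_Da\,\ddb b\wedge T=\int_Di\partial a\wedge\dbar b\wedge T$$
is symmetric and nonnegative. Its symmetry shows that $e_j=\int_D|\rho|(\ddb u)^j\wedge(\ddb\rho)^{n-j}$ for $j\le n$. Therefore $\langle\rho,\rho\rangle=e_{j-1}$, $\langle u,\rho\rangle=e_j$ and $\langle u,u\rangle=e_{j+1}$. By the Cauchy--Schwarz inequality, $e_j/e_{j-1}\le e_{j+1}/e_j$.
\end{proof}

\section{Self-bounded gradients via $L^2$-estimates of $\dbar$}

In this section we prove Theorems \ref{thm:main} and \ref{thm:curve}.

\subsection{From the uniform $L^2$-estimate condition to the curve condition}\label{ss:conc}

\begin{prop}\label{prop:conc}
The uniform $L^2$-estimate condition implies the curve condition with the same constant.
\end{prop}

\begin{proof}
Let $C$ be a closed curve and let $\chi\in C_c^\infty(C)$ be real and nonzero. Since $C$ has no compact component, its conormal bundle is trivial. By Cartan's Theorem B there is a holomorphic map $g=(g_1,\dots,g_{n-1})$ on $X$ which vanishes on $C$ and has $dg:=dg_1\wedge\dots\wedge dg_{n-1}\ne0$ along $C$. Choose a neighborhood $W$ of $C$ on which $dg\neq0$ and in which $\{g=0\}$ equals $C$. (If $n=1$, then $W=C=X$, $|g|=0$ and $dg=1$.)

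Put $a_k=(k/2\pi)^{n-1}$ and $|dg|^2=\bigwedge_j i\,dg_j\wedge d\bar g_j$. Using $g$ as part of local coordinates, we see that
\begin{equation}\label{eq:conc}
\lim_{k\to\infty}a_k\int_W\Phi\wedge|dg|^2\,e^{-k|g|^2}=\int_C\Phi
\end{equation}
for each continuous $(1,1)$-form $\Phi$ with compact support in $W$. Every continuous form of top degree with compact support in $W$ can be written as $\Phi\wedge|dg|^2$.

We first construct the data. Let $\rho\ge0$ be a smooth plurisubharmonic exhaustion of $X$ that vanishes near $\supp\chi$. On the open Riemann surface $C$, solve $\dbar\sigma_0=\chi\omega$ for a smooth $(1,0)$-form $\sigma_0$. Multiplying $\sigma_0$ by a cut-off function, we get a compactly supported $(1,0)$-form $\sigma$ on $C$ such that $\alpha:=\dbar\sigma$ equals $\chi\omega$ on $C\cap\{\rho=0\}$.

Let $S$ be a smooth $(n,0)$-form with compact support in $W$ that equals $\sigma\wedge dg$ along $C$. At the points of $C$, decompose
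$$\dbar S=f_0+\sum_j d\bar g_j\wedge S_j ,$$
where the $(0,1)$-factor of $f_0$ is $\omega$-orthogonal to all the $d\bar g_j$. Extend the $S_j$ to smooth $(n,0)$-forms with compact support in $W$, and set
$$f=\dbar\Big(S-\sum_j\bar g_jS_j\Big).$$
Then $f=f_0$ along $C$. Viewed as a $K_X$-valued $(0,1)$-form, $f$ restricts on $TC$ to $\alpha\wedge dg$, and by orthogonality this restriction preserves its norm. So, along $C$,
\begin{equation}\label{eq:alongC}
|f|^2_\omega=|\alpha|^2_\omega\wedge|dg|^2,\qquad f\wedge d\bar g=\zeta\,\alpha\wedge|dg|^2,
\end{equation}
where $\zeta$ is a constant of modulus one and $|\alpha|^2_\omega$ is computed on $C$.

Now apply the hypothesis to $f$ and $\varphi=k|g|^2+l\rho$, and call the solution $v$. Extend $\chi$ to a smooth real function with compact support in $W\cap\{\rho=0\}$. The form $e^{-k|g|^2}d\bar g$ is $\dbar$-closed, so
\begin{align*}
\Big|\int_X\chi f\wedge d\bar g\,e^{-k|g|^2}\Big|^2
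&=\Big|\int_Xv\wedge\dbar\chi\wedge d\bar g\,e^{-k|g|^2}\Big|^2\\
&\le\frac1c\int_X|f|_\omega^2e^{-k|g|^2-l\rho}\ \int_X\gr{\chi}\wedge|dg|^2e^{-k|g|^2}.
\end{align*}
Multiply by $a_k^2$ and let $k\to\infty$. By \eqref{eq:conc} and \eqref{eq:alongC},
$$\Big(\int_C\chi^2\omega\Big)^2\le\frac1c\,E_C(\chi)\int_C|\alpha|^2_\omega e^{-l\rho}.$$
As $l\to\infty$, the last integral tends to $\int_C|\chi\omega|^2_\omega=\int_C\chi^2\omega$.
\end{proof}

\subsection{From curves to Monge--Amp\`ere currents}

\begin{lem}\label{lem:Hardy}
Assume that the curve condition holds with constant $c$. Let $D$ be as in \S\ref{ss:MA}, and let $u\in C^\infty(\overline D)$ be plurisubharmonic and zero on $bD$. Then
$$c\int_Du^2\,\omega\wedge(\ddb u)^{n-1}\le\int_D|u|\,(\ddb u)^n .$$
\end{lem}

\begin{proof}
Fix a real $\chi\in C_c^\infty(D)$, and consider the inequality
\begin{equation}\label{eq:HT}
c\int\chi^2\omega\wedge T\le\int\gr{\chi}\wedge T
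\end{equation}
for positive currents $T$ of bidimension $(1,1)$. By hypothesis it holds when $T$ is the current of integration over a closed curve.

Let $F=[F_0:\dots:F_N]:X\to\mathbb P^N$ be holomorphic, with $N\ge n$. By Sard's theorem, $F$ is transverse to almost every linear subspace $L$ of codimension $n-1$. For such $L$, the set $F^{-1}(L)$ is a closed curve or is empty. By Crofton's formula, $(\ddb\log\sum|F_j|^2)^{n-1}$ is a positive multiple of the average of the currents $[F^{-1}(L)]$. Hence it satisfies \eqref{eq:HT}.

Apply Lemma \ref{lem:Brem} on a compact neighborhood of $\supp\chi$. Monge--Amp\`ere products are weakly continuous under uniform convergence of continuous plurisubharmonic functions \cite[Chapter III, \S3]{Dem}. So \eqref{eq:HT} holds for $T=(\ddb u)^{n-1}$.

This $T$ has bounded coefficients, and $u\in W^{1,2}_0(D)$. We may therefore take $\chi=u$. By Stokes' theorem, the right side of \eqref{eq:HT} is then $\int_D|u|(\ddb u)^n$.
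\end{proof}

\subsection{Self-bounded gradients in terms of the curve condition}

\begin{thm}[=Theorem \ref{thm:curve}]
The curve condition with constant $c$ implies the self-bounded gradient condition with constant $c/n$.
\end{thm}

The proof is an inverse iteration. Such schemes are used for the Monge--Amp\`ere eigenvalue problem \cite{AK}. Here the previous iterate enters the background form instead of the density, so that the equation controls the least eigenvalue of the Hessian.

\begin{proof}
Let $D$ and $\rho$ be as in \S\ref{ss:MA}, with $\rho$ scaled so that $\ddb\rho\ge\omega$ on $\overline D$. Fix $0<\lambda<c/n$. Starting from $u_0=0$, use Lemma \ref{lem:GL} to choose $u_{k+1}\in C^\infty(\overline D)$ with
\begin{equation}\label{eq:iter}
\ddb u_{k+1}+\lambda u_k\omega>0,\qquad(\ddb u_{k+1}+\lambda u_k\omega)^n=\omega^n,\qquad u_{k+1}|_{bD}=0 .
\end{equation}
By induction, $u_k$ is strictly plurisubharmonic and negative in $D$ for every $k\ge1$.

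We claim that the sequence decreases. Clearly $u_1\le u_0$. Suppose that $u_k\le u_{k-1}$, and put
$$P=\ddb u_{k+1}+\lambda u_{k-1}\omega,\qquad Q=\ddb u_k+\lambda u_{k-1}\omega .$$
Both forms are positive, and $P^n\ge\omega^n=Q^n$. Hence
$$\ddb(u_{k+1}-u_k)\wedge\sum_{j=0}^{n-1}P^j\wedge Q^{n-1-j}\ge0 ,$$
and the maximum principle gives $u_{k+1}\le u_k$.

Next we bound the sequence in $L^1$. Write $u=u_{k+1}$, and let $0<\mu_1\le\dots\le\mu_n$ be the eigenvalues of $\ddb u$ with respect to $\omega$. By \eqref{eq:iter}, the positive numbers $\mu_j-\lambda|u_k|$ have product one. Therefore
$$\mu_1\le1+\lambda|u_k|\le1+\lambda|u| .$$
Since $n\,\omega\wedge(\ddb u)^{n-1}=(\sum_j\mu_j^{-1})(\ddb u)^n$, it follows that
$$(\ddb u)^n\le n(1+\lambda|u|)\,\omega\wedge(\ddb u)^{n-1}.$$
Multiply by $|u|$ and integrate. In the notation of Lemma \ref{lem:energy}, Lemma \ref{lem:Hardy} and the inequality $\omega\le\ddb\rho$ give
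$$e_{n+1}\le n\,e_n+\frac{n\lambda}{c}\,e_{n+1}.$$
As $n\lambda<c$, Lemma \ref{lem:energy} now yields
$$\int_D|u_{k+1}|\,(\ddb\rho)^n=e_1\le\frac{e_{n+1}}{e_n}\,e_0\le\frac{n\,e_0}{1-n\lambda/c}.$$
The right side does not depend on $k$. So $u_k$ decreases to a negative plurisubharmonic function $u_D\in L^1(D)$. Passing to the limit in the first inequality of \eqref{eq:iter}, we obtain $\ddb u_D\ge\lambda|u_D|\,\omega$.

Finally, let $D$ run through an increasing sequence of such domains with union $X$, and at the same time let $\lambda$ increase to $c/n$. Multiply each $u_D$ by a positive constant so that $\int u_D\,d\nu=-1$, for a fixed smooth probability measure $\nu$ with compact support in the first domain. A subsequence converges in $L^1_{\rm loc}$ to a negative plurisubharmonic function $u$ on $X$ with $\ddb u\ge(c/n)|u|\,\omega$.
\end{proof}

\subsection{Self-bounded gradients in terms of the uniform $L^2$-estimate condition}

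\begin{thm}[=Theorem \ref{thm:main}]
The uniform $L^2$-estimate condition with constant $c$ implies the self-bounded gradient condition with constant $c/n$, and is implied by that condition with constant $c$.
\end{thm}

\begin{proof}
The first statement follows from Proposition \ref{prop:conc} and Theorem \ref{thm:curve}.

For the second we follow Berndtsson and Charpentier \cite{BC}, keeping track of the constant. Let $\varphi$ and $f$ be as in Definition \ref{def:main}(1), let $D\Subset X$ be Stein, and let $0<c'<c$. By Lemma \ref{lem:reg} there is a smooth $\psi$ near $\overline D$ satisfying \eqref{eq:psi} with constant $c'$. Then
$$\ddb(\varphi+2\psi)\ge\Theta:=2c'\omega+2\,\gr{\psi}.$$

Let $v$ be the solution of $\dbar v=f$ of least norm in $L^2(D,e^{-\varphi-\psi})$. Then $e^\psi v$ is orthogonal to the holomorphic forms in $L^2(D,e^{-\varphi-2\psi})$. It is therefore the minimal solution, in that space, of the $\dbar$-equation with data $e^\psi(f+\dbar\psi\wedge v)$. Lemma \ref{lem:Hor} and the pointwise Cauchy--Schwarz inequality give
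$$\int_D|v|^2e^{-\varphi}\le\int_D|f+\dbar\psi\wedge v|^2_\Theta\,e^{-\varphi}\le\int_D\Big(\frac{|f|^2_\omega}{2c'}+\frac{|v|^2}2\Big)e^{-\varphi}.$$
Hence $c'\int_D|v|^2e^{-\varphi}\le\int_X|f|^2_\omega e^{-\varphi}$. Let $D$ increase to $X$ and $c'$ to $c$, and take a weak limit.
\end{proof}

\section{Property $\Pt$}

We now apply the preceding results to prove Theorems \ref{thm:union} and \ref{thm:Pt}.

\subsection{Complex curves near a countable union of compact sets}

We call a compact set $K\subset\C^n$ \emph{spectrally thin} if $\mu(K_\delta)\to\infty$ as $\delta\to0$. By Lemma \ref{lem:Barta}, every compact set with property $\Pt$ is spectrally thin.

\begin{lem}\label{lem:Baire}
If a compact set $K$ is a countable union of spectrally thin compact sets $K^j$, then $K$ is spectrally thin.
\end{lem}

\begin{proof}
Suppose not. Then there are $A>0$, curves $C_m\subset K_{1/m}$ and functions $\chi_m\in C_c^\infty(C_m)$ with $\int_{C_m}\chi_m^2\beta=1$ and $E_{C_m}(\chi_m)\le A$. After passing to a subsequence, the measures $\nu_m=\chi_m^2\beta|_{C_m}$ converge weakly to a probability measure $\nu$ on $K$.

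By Baire's theorem, there are an open ball $B$ and an index $j$ such that
$$\emptyset\ne B\cap\supp\nu\subset K^j .$$
Choose $\tau\in C_c^\infty(B)$ with $0\le\tau\le1$ and $\int\tau^2d\nu>0$. Given $\delta>0$, multiply $\tau$ by a cut-off function that is supported in $(K^j)_\delta$, takes values in $[0,1]$, and equals one near $K^j$. The product $\tau_\delta$ agrees with $\tau$ on a neighborhood of $\supp\nu$. We have
$$\mu\big((K^j)_\delta\big)\int\tau_\delta^2\,d\nu_m\le E_{C_m}(\tau_\delta\chi_m)\le2A+2\int|\dbar\tau_\delta|_\beta^2\,d\nu_m .$$
Letting $m\to\infty$, we get
$$\mu\big((K^j)_\delta\big)\int\tau^2\,d\nu\le2A+2\int|\dbar\tau|_\beta^2\,d\nu .$$
Thus $\mu((K^j)_\delta)$ stays bounded as $\delta\to0$, a contradiction.
\end{proof}

\subsection{Regularization up to a Lipschitz boundary}

The functions produced by Theorem \ref{thm:main} are defined only inside the domain. Local regularizations of one such function are comparable to each other, and for this reason they can be patched.

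\begin{lem}\label{lem:bdry}
Let $\Omega\subset\C^n$ be a bounded domain with Lipschitz boundary. There is $t>0$, depending only on $\Omega$, with the following property. Let $u\not\equiv-\infty$ be a negative plurisubharmonic function on $\Omega$ with $\ddb u\ge M|u|\beta$ outside a compact subset. Then there is a smooth function $\psi$ with self-bounded gradient on a neighborhood of $\overline\Omega$ such that $\ddb\psi\ge\frac12tM\beta$ near $b\Omega$.
\end{lem}

\begin{proof}
All constants below depend only on $\Omega$. Since $b\Omega$ is Lipschitz, there are finitely many open sets $V_j$ covering $\overline\Omega$, vectors $\xi_j\in\C^n$, and constants $r>0$ and $N$, such that the following holds for small $\epsilon>0$. If $z\in\overline\Omega\cap V_j\cap V_k$, then $z+\epsilon\xi_j$ and $z+\epsilon\xi_k$ are the ends of a chain $x_0,\dots,x_N$ in $\Omega$ with
$$|x_{l+1}-x_l|\le s,\qquad\operatorname{dist}(x_l,b\Omega)>3s,\qquad\text{where }s=r\epsilon .$$
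This is the interior cone condition together with the Harnack chain condition.

If $|x-y|\le s$, then $\kappa_s(\cdot-y)\le A_0\,\kappa_{3s}(\cdot-x)$. Since $|u|$ is positive and superharmonic,
$$|u|*\kappa_s(y)\le A_0\,|u|*\kappa_{3s}(x)\le A_0\,|u|*\kappa_s(x)$$
whenever, in addition, $x\in\Omega$ and $\operatorname{dist}(x,b\Omega)>3s$. Define, near $\overline\Omega\cap V_j$,
$$u_j(z)=(u*\kappa_s)(z+\epsilon\xi_j),\qquad w_j=|u_j|^{1/2}.$$
These functions are smooth, and the chains give
\begin{equation}\label{eq:comp}
w_j\le A_1w_k\quad\text{on }\overline\Omega\cap V_j\cap V_k .
\end{equation}

Let $m(z)=M$ for $z\in b\Omega$ and $m(z)=0$ for $z\in\Omega$. Fix $\epsilon$ so small that $\ddb u_j\ge m|u_j|\beta$ on $\overline\Omega\cap V_j$. Then
$$-\ddb w_j=\frac{\ddb u_j}{2w_j}+\frac{\gr{w_j}}{w_j}\ge\frac m2\,w_j\beta+\frac{\gr{w_j}}{w_j}.$$
Choose real $\tau_j\in C_c^\infty(V_j)$ with $\sum\tau_j^2=1$ near $\overline\Omega$. The gradient term absorbs the mixed terms in the Hessian of $\tau_j^2w_j$:
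$$-\ddb(\tau_j^2w_j)\ge\frac m2\,\tau_j^2w_j\beta-w_j\big(4\,\gr{\tau_j}+\ddb\tau_j^2\big).$$
By \eqref{eq:comp}, the sum $w=\sum\tau_j^2w_j$ satisfies $-\ddb w\ge(m/2-A_2)w\beta$ on $\overline\Omega$, for some $A_2>0$. So $\psi_0=-\log w$ is smooth near $\overline\Omega$, and
$$\ddb\psi_0\ge\gr{\psi_0}+(m/2-A_2)\beta\quad\text{on }\overline\Omega .$$

Suppose that $\overline\Omega\subset\{|z|<R\}$. Put $b=1/(4R^2)$, $t=\min\{1/2,\,b/(4A_2)\}$ and $\psi=t\psi_0+b|z|^2$. On $\overline\Omega$ we have $\gr{\psi}\le2t^2\,\gr{\psi_0}+\frac b2\beta$, and hence
$$\ddb\psi-\gr{\psi}\ge\Big(\frac{tm}2+\frac b4\Big)\beta .$$
The lemma follows by continuity.
\end{proof}

\subsection{Property $\Pt$ in terms of uniform compactness estimates}

\begin{proof}[Proof of Theorem \ref{thm:Pt}]
The implication (4)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) follows from Lemma \ref{lem:Barta}.

(2)$\Rightarrow$(3). By a theorem of Demailly \cite{Dem87}, a bounded pseudoconvex domain with Lipschitz boundary has a smooth plurisubharmonic function $\varrho<0$ that tends to $0$ at the boundary. Then $h=-\log(-\varrho)$ is an exhaustion of $\Omega$ with self-bounded gradient. Given $\Lambda>0$, use (2) to choose $T$ with $\mu(\{h>T\})\ge\Lambda$. Let $\tau$ be a smooth function of $h$ with values in $[0,1]$ such that
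$$\tau=0\ \text{ on }\{h\le T+1\},\qquad\tau=1\ \text{ on }\{h\ge T+3\},\qquad\gr{\tau}\le\gr{h}.$$

Let $C$ be a closed curve in $\Omega$ and let $\chi\in C_c^\infty(C)$ be real. By Lemma \ref{lem:Barta},
$$\Lambda\int_C\tau^2\chi^2\beta\le E_C(\tau\chi)\le2E_C(\chi)+2\int_C\chi^2\,\ddb h\le10\,E_C(\chi).$$
If $\Omega\subset\{|z|<R\}$, the same lemma with $\eta=-\partial\log(R^2-|z|^2)$ gives $\int_C\chi^2\beta\le R^2E_C(\chi)$. So the metric
$$\omega=\big(\Lambda\tau^2/10+R^{-2}\big)\beta$$
satisfies the curve condition on $\Omega$ with constant $1/2$. By Theorem \ref{thm:curve} and the second statement of Theorem \ref{thm:main}, it satisfies the uniform $L^2$-estimate condition with constant $1/(2n)$. This gives (3), with $\epsilon=20n/\Lambda$, $A=2nR^2$ and $L=\{h\le T+3\}$.

(3)$\Rightarrow$(4). Given $\epsilon$, take $L$ and $A$ as in (3). Choose $\tau\in C_c^\infty(\Omega)$ with $\tau\ge0$ and $\tau\ge1$ on $L$. The metric $\omega=(\epsilon+A\tau)^{-1}\beta$ is comparable to $\beta$ and satisfies the uniform $L^2$-estimate condition with constant $1$. Theorem \ref{thm:main} gives a negative plurisubharmonic function $u$ on $\Omega$ with
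$$\ddb u\ge\frac{1}{n\epsilon}\,|u|\,\beta\quad\text{outside }\supp\tau .$$
Since $\epsilon$ is arbitrary, (4) follows from Lemma \ref{lem:bdry}.
\end{proof}

\subsection{Locality and countable unions}

\begin{proof}[Proof of Theorem \ref{thm:union}]
By Lemmas \ref{lem:Barta} and \ref{lem:Baire}, $K$ is spectrally thin.

If $K=b\Omega$ with $\Omega$ as in the statement, then condition (2) of Theorem \ref{thm:Pt} holds. Hence $K$ has property $\Pt$.

If $K$ has a basis of Stein neighborhoods, then for each $M>0$ there is a Stein neighborhood $U$ of $K$ with $\mu(U)\ge2nM$. Apply Theorem \ref{thm:curve} and Lemma \ref{lem:reg}, with $\omega=\beta$, to each of the finitely many components of $U$ that meet $K$. We obtain a smooth negative function $u$ near $K$ with $\ddb u\ge M|u|\beta$. By \eqref{eq:psi}, $\psi=-\log(-u)$ has self-bounded gradient and satisfies $\ddb\psi\ge M\beta$.

The last assertion of the theorem is the case of a finite cover.
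\end{proof}

\section*{Appendix}

We show that some loss in the constant of Theorem \ref{thm:curve} is unavoidable in dimension two.

\begin{prop}
The ball of $\C^2$ carries a Hermitian metric which satisfies the curve condition with constant $1$, but not the self-bounded gradient condition with constant $1$.
\end{prop}

\begin{proof}
Realize the ball as $X=\{(z,t):\varrho:=\re t-|z|^2>0\}$. The solvable group $G$ of maps
$$(z,t)\mapsto(rz+p,\ r^2t+2r\bar pz+|p|^2+is),\qquad r>0,\ p\in\C,\ s\in\mathbb R,$$
acts transitively on $X$. It preserves the forms $\theta_1=-\partial\varrho/\varrho$ and $\theta_2=\varrho^{-1/2}dz$, for which
$$\partial\bar\theta_1=\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2,\qquad\partial\bar\theta_2=\tfrac12\,\theta_1\wedge\bar\theta_2 .$$
Let $\eta=(\theta_1+\theta_2)/2$ and $\omega=\re(i\partial\bar\eta)-i\eta\wedge\bar\eta$. In the frame $i\theta_j\wedge\bar\theta_k$, the form $\omega$ has the matrix
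$$\begin{pmatrix}1/4&-1/8\\-1/8&1/4\end{pmatrix}.$$
So $\omega$ is a $G$-invariant Hermitian metric. By Lemma \ref{lem:Barta}, it satisfies the curve condition with constant $1$.

Fix a smooth probability measure $\nu$ with compact support. Let $\mathcal K$ be the set of functions $\psi=-\log(-u)$ with $\int\psi\,d\nu=0$, where $u$ is as in Definition \ref{def:main}(3) with $c=1$. Suppose that $\mathcal K$ is nonempty.

The set $\mathcal K$ is convex, by Lemma \ref{lem:reg} and the convexity of \eqref{eq:psi} in $\psi$. It is also compact in $L^1_{\rm loc}$. Indeed, after scaling, any sequence of such functions $u$ has a subsequence converging to another one. This subsequence is locally bounded away from $0$ by Hartogs' lemma, so the logarithms converge too.

The group $G$ acts on $\mathcal K$ by the continuous affine maps $\psi\mapsto\psi\circ g-\int\psi\circ g\,d\nu$. Since $G$ is solvable, repeated use of the Markov--Kakutani theorem gives a fixed point $\psi$. Then $\psi\circ g-\psi$ is a constant depending additively on $g$. It vanishes on the commutator subgroup $\{r=1\}$, whose orbits are the level sets of $\varrho$. As $\psi$ is upper semicontinuous, it follows that $\psi=-a\log\varrho+\text{const}$ for some real $a$. Now \eqref{eq:psi} says that
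$$\begin{pmatrix}a-a^2-1/4&1/8\\1/8&a-1/4\end{pmatrix}\ge0 .$$
This is impossible, because the first diagonal entry is at most $0$ and the off-diagonal entry is not $0$.
\end{proof}

\end{document}
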